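\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Independent trees from Schnyder woods]{Independent spanning trees in planar graphs and digraphs via Schnyder woods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Itai and Rodeh conjectured that every $k$-edge-connected graph has $k$ spanning trees in which the $k$ paths from any vertex to a given root are edge-disjoint. We prove this for planar multigraphs and all $k$. We also prove Frank's conjecture on vertex-independent arborescences for planar digraphs. That conjecture is false in general, and its planar cases $k=3,4,5$ were left open by Huck in 1999.

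Both results follow from one theorem on planar networks with directed edges, undirected edges and vertex capacities: if each vertex separately can send $k$ paths to the root, then these paths can be chosen, for all vertices at once, inside $k$ spanning trees. The trees are obtained by extending the correspondence between weighted orientations, labelings and trees which underlies the grand Schnyder woods of Bernardi, Fusy and Liang. They can be computed in polynomial time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In 1984, Alon Itai and Michael Rodeh proposed to make a communication network reliable by sending each message along several spanning trees~\cite{IR}. Spanning trees with a common root $r$ are called \emph{edge-independent} if, for every vertex $v$, their paths from $v$ to $r$ are pairwise edge-disjoint. They are called \emph{vertex-independent} if, in addition, these paths share no vertex other than $v$ and $r$. Itai and Rodeh conjectured that $k$-edge-connected graphs (with multiple edges allowed) have $k$ edge-independent spanning trees, and that $k$-connected graphs have $k$ vertex-independent spanning trees. They proved both statements for $k=2$.

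The vertex statement was later proved for $k=3$~\cite{CM,ZI} and $k=4$~\cite{CLY}, and Andreas Huck proved it for all planar graphs~\cite{HuckPlanar,HuckMulti}. The edge statement was once thought to follow from the vertex statement~\cite{KS}, but the reduction is incorrect~\cite{GR}. It is known for $k=3$ (see~\cite{SS}) and, by a theorem of Hoyer and Thomas, for $k=4$~\cite{HT}. To our knowledge no case $k\geq 5$ had been established, even for planar graphs. The tree-packing theorem of Tutte and Nash-Williams gives only $\lfloor k/2\rfloor$ trees.

Andr\'as Frank proposed a directed version: if every vertex of a digraph has $k$ internally disjoint paths to $r$, then the digraph has $k$ vertex-independent spanning trees directed toward $r$. This would be a vertex analogue of Edmonds' branching theorem~\cite{Edmonds}. Whitty proved it for $k=2$~\cite{Whitty}, and in 1995 Huck disproved it for every $k\geq 3$~\cite{HuckDisproof}. In 1999 Huck showed that it does hold for planar digraphs when $k\geq 6$, and he left open the planar cases $k=3,4,5$~\cite{HuckMulti}.\\

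In this article we settle both planar problems.
\begin{itemize}
\item For every $k$, every $k$-edge-connected planar multigraph has $k$ edge-independent spanning trees with any prescribed root (Corollary~\ref{cor:edge}).
\item For every $k$, Frank's conjecture holds for planar digraphs (Corollary~\ref{cor:frank}).
\end{itemize}
These are special cases of Theorem~\ref{thm:main}, which allows any mixture of directed and undirected edges, and arbitrary vertex capacities. That theorem also contains Huck's theorem on undirected planar graphs, and it yields independent Steiner trees (Corollary~\ref{cor:steiner}). We do not settle the edge conjecture for non-planar graphs.

Our method comes from the theory of Schnyder woods~\cite{Schnyder}. Bernardi and Fusy~\cite{BF} extended Schnyder woods to $d$-angulations of girth $d$. Bernardi, Fusy and Liang~\cite{BFL} then defined \emph{grand Schnyder woods} for maps with faces of degree at most $d$, and for their duals. We borrow the central idea of~\cite{BFL}. A tuple of trees is encoded by labels modulo $d$, the labels are encoded by their jumps, and the jumps form a weighted orientation. The Euler relation then turns local conditions on the weights into an identity valid for every cycle.

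We apply this idea to networks with vertices of arbitrarily large degree, and add three ingredients. First, the cycle identity forces the trees to be edge-independent. Second, the capacity of a vertex, which is a global constraint on paths, can be enforced by local inequalities on the weights. Third, these inequalities can be satisfied whenever the obvious cut condition holds. The obstructions to be excluded in this last step are closed walks which may cross themselves. We simplify them by repeatedly removing a well-chosen circuit.

Some other tools in the proof are classical. Parametrizing planar orientations and flows by potentials goes back at least to~\cite{KNK,Felsner}. Khuller and Naor~\cite{KN} handled vertex capacities in planar flows by adding shortcuts to a dual shortest-path problem, and the marked visits of Section~\ref{sec:existence} play a similar role. The quantity $\tau$ of Section~\ref{sec:incarnations} is a discrete rotation number, akin to the winding of tree branches used in~\cite{KPW}.\\

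Section~\ref{sec:notation} introduces networks and their cuts. Section~\ref{sec:incarnations} defines woods, weightings and labelings. The results are stated in Section~\ref{sec:statements}, and our structures are compared with earlier ones in Section~\ref{sec:classical}. The two halves of the main proof occupy Sections~\ref{sec:woods} and~\ref{sec:existence}. Section~\ref{sec:conclusion} discusses what remains open.

\section{Notation and background}\label{sec:notation}

Throughout, $k$ is a positive integer. Graphs are finite and loopless, and may have multiple edges. A \emph{plane map} is a connected graph embedded in the plane. Each edge carries two opposite \emph{arcs}, written $a$ and $-a$, and each arc goes from its \emph{tail} to its \emph{head}.

A \emph{visit} to a vertex $z$ is a pair of arcs $(a,a')$ such that $z$ is the head of $a$ and the tail of $a'$. It is a \emph{U-turn} if $a'=-a$. A \emph{walk} is a sequence of arcs in which consecutive arcs form visits, and a \emph{closed walk} is a non-empty cyclic sequence with the same property. Arcs and visits of a walk are counted with multiplicity. A \emph{path} is a walk with no repeated vertex. The reverse of a walk $P$ is denoted by $-P$.

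A \emph{circuit} is a closed walk which visits no vertex twice. In a plane map, a circuit is either a simple cycle, traversed clockwise or counterclockwise, or a \emph{degenerate} circuit $(a,-a)$. The word \emph{inside} always refers to the open disc bounded by a cycle. By convention, a degenerate circuit is clockwise and has nothing inside.

\begin{definition}
A \emph{plane network} $N=(G,r,A,c)$ consists of a plane map $G$ with vertex set $V$, $|V|\geq2$, a \emph{root} $r$ incident to the outer face, a set $A$ of \emph{allowed} arcs, and an integer \emph{capacity} $c(z)\geq 1$ for each vertex $z\neq r$.

A \emph{$k$-fan} from a vertex $v\neq r$ is a family of $k$ pairwise edge-disjoint paths from $v$ to $r$, made of allowed arcs, such that each vertex $z\notin\{v,r\}$ lies on at most $c(z)$ of them. The network is \emph{$k$-adapted} if every vertex $v\neq r$ has a $k$-fan.
\end{definition}

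An undirected edge is modeled by allowing both of its arcs, and a directed edge by allowing one. Placing $r$ on the outer face is no restriction, since any face can be taken as the outer face. We write $\chi(a)=1$ if $a\in A$, and $\chi(a)=0$ otherwise.

A \emph{cut} is a pair $(X,H)$ of disjoint subsets of $V\setminus\{r\}$ with $X\neq\emptyset$. Its \emph{capacity} is $\sum_{z\in H}c(z)$ plus the number of allowed arcs from $X$ to $V\setminus(X\cup H)$. By the max-flow min-cut theorem with vertex capacities,
\begin{equation}\label{eq:menger}
v\text{ has a $k$-fan}\iff\text{every cut $(X,H)$ with $v\in X$ has capacity at least $k$.}
\end{equation}
(An integral flow can be made acyclic, and then it never uses both arcs of an edge.)

We call a network \emph{$k$-regular} if exactly $k$ allowed arcs leave each vertex $v\neq r$, and none leaves $r$. There is no condition on the degrees in $G$. The following reduction is standard.

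\begin{lemma}\label{lem:regular}
In a $k$-adapted network, $A$ can be replaced by a subset for which the network is $k$-adapted and $k$-regular.
\end{lemma}

\begin{proof}
Arcs leaving $r$ belong to no fan, so we remove them from $A$. Next, consider the vertices $v\neq r$ one at a time. Choose a $k$-fan from $v$ in the current network, and remove from $A$ the arcs leaving $v$ which it does not use. Cuts with $v\notin X$ keep their capacity. Cuts with $v\in X$ still have capacity at least $k$, because the fan survives. By~\eqref{eq:menger} the network remains $k$-adapted.
\end{proof}

\section{Incarnations of Schnyder structures on networks}\label{sec:incarnations}

In this section we define the woods that we seek, and the weightings and labelings from which they will be built.

\subsection{Independent woods}

\begin{definition}
An \emph{independent $k$-wood} of a plane network is a $k$-tuple $(T_i)_{i\in\ZZ/k\ZZ}$ of sets of allowed arcs with the following properties.
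\begin{itemize}
\item[(W1)] Each $T_i$ is a spanning tree directed toward $r$.
\item[(W2)] For every $v\neq r$, the paths $P_i(v)$ from $v$ to $r$ in the trees $T_i$ are pairwise edge-disjoint.
\item[(W3)] For every $v\neq r$ and $z\notin\{v,r\}$, at most $c(z)$ of the paths $P_i(v)$ contain $z$.
\end{itemize}
\end{definition}

Thus the tree paths from each vertex form a $k$-fan.

\subsection{Schnyder weightings}
For the rest of this section, $N$ is a $k$-regular plane network. We attach $k$ dangling half-edges, called \emph{stubs}, to $r$ in one corner of the outer face. Walks never use stubs. A \emph{port} of a vertex is an allowed arc leaving it, or a stub attached to it. Every vertex, including $r$, has exactly $k$ ports.

Let $(a,a')$ be a visit to $z$. Its \emph{sector} $S(a,a')$ consists of the outgoing arcs and stubs met strictly after $-a$ and strictly before $a'$ when turning clockwise around $z$. These are the ones on the left of a traveler who follows $a$ and then $a'$. For a U-turn, the sector contains every outgoing arc and stub of $z$ except $-a$. We let $\La(a,a')$ be the number of ports in $S(a,a')$. If the visit is not a U-turn, then
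\begin{equation}\label{eq:two-sides}
\La(a,a')+\La(-a',-a)=k-\chi(-a)-\chi(a').
\end{equation}

\begin{definition}\label{def:weighting}
A \emph{Schnyder weighting} of $N$ assigns an integer $\om(a)$ to every arc $a$ of $G$, allowed or not, subject to the following conditions.
\begin{itemize}
\item[(S1)] For every arc $a$, $\;\om(a)+\om(-a)=k-\chi(a)-\chi(-a)$.
\item[(S2)] For every inner face $f$, the arcs having $f$ on their left have total weight $k$.
\item[(S3)] For every arc $a$, $\;\om(a)\geq 0$.
\item[(S4)] For every visit $(a,a')$ to a vertex $z\neq r$, $\;\La(a,a')-\om(a)-\om(a')\leq c(z)$.
\end{itemize}
An integer function on arcs satisfying (S1) and (S2) is called \emph{balanced}.
\end{definition}

Given a balanced function $\om$, the \emph{turning} of a closed walk $\Gamma$ is
$$\tau(\Gamma)=\sum_{\text{visits }(a,a')\text{ of }\Gamma}\La(a,a')\;-\sum_{\text{arcs }a\text{ of }\Gamma}\om(a).$$
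The next lemma is our counterpart of the formula for the inward weight of a cycle in~\cite{BFL}.

\begin{lemma}\label{lem:turning}
Let $\om$ be balanced and let $C$ be a circuit. Then $\tau(C)=k$ if $C$ is clockwise, and $\tau(C)=-k$ if $C$ is counterclockwise.
\end{lemma}

\begin{proof}
Suppose that $C$ is counterclockwise, so that its inside is on its left. Let $V',E',F'$ be the sets of vertices, edges and faces inside $C$. Let $\La(C)$ and $\om(C)$ be the two sums in the definition of $\tau(C)$. Neither $r$ nor a stub is inside $C$, so the edges of $E'$ carry exactly $k|V'|+\La(C)$ allowed arcs. Summing (S2) over $F'$ and using (S1) on $E'$ gives
$$k|F'|=\om(C)+k|E'|-k|V'|-\La(C).$$
Since $|V'|-|E'|+|F'|=1$ by the Euler relation, we get $\tau(C)=-k$.

For any simple cycle $C$, Condition (S1) and~\eqref{eq:two-sides} give $\tau(C)+\tau(-C)=0$. This settles clockwise cycles. Finally, the turning of a degenerate circuit $(a,-a)$ is
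$$(k-\chi(a))+(k-\chi(-a))-\om(a)-\om(-a),$$
which equals $k$ by (S1).
\end{proof}

We also need to compare the two ways of pairing up the arcs of two visits to a vertex.

\begin{lemma}\label{lem:exchange}
Let $(a,a')$ and $(b,b')$ be visits to the same vertex $z$. On the outgoing arcs and stubs of $z$, the function
$$\one_{S(a,a')}+\one_{S(b,b')}-\one_{S(b,a')}-\one_{S(a,b')}$$
is equal to an integer constant $\kappa\leq 1$. Consequently,
$$\La(a,a')+\La(b,b')=\La(b,a')+\La(a,b')+\kappa k.$$
\end{lemma}

\begin{proof}
When we move clockwise around $z$ from an arc or stub $p$ to the next one $p'$, the function $\one_{S(a,a')}$ changes by $\one_{p=-a}-\one_{p'=a'}$. The changes of the four terms cancel, so the function is constant. Its value at $a'$ is at most $1$, because $a'\notin S(a,a')$. Summing over the $k$ ports of $z$ gives the identity.
\end{proof}

\subsection{Arc labelings}

\begin{lemma}\label{lem:labels}
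Let $\om$ be balanced. There is a labeling $\ell$ of the arcs of $G$ by $\ZZ/k\ZZ$ such that
\begin{equation}\label{eq:labels}
\ell(a')\equiv\ell(a)+\La(a,a')-\om(a)\pmod k\qquad\text{for every visit }(a,a').
\end{equation}
At every vertex $z\neq r$, the $k$ allowed outgoing arcs have distinct labels.
\end{lemma}

\begin{proof}
A closed walk which is not a circuit splits, at a repeated vertex, into two shorter closed walks. By Lemma~\ref{lem:exchange} this changes the total turning by a multiple of $k$. By induction and Lemma~\ref{lem:turning}, every closed walk has turning $0$ modulo $k$.

Give label $0$ to some arc $a_0$ and propagate labels along walks by~\eqref{eq:labels}. Since $G$ is connected and U-turns are permitted, every arc $a$ is reached. Two walks from $a_0$ to $a$ give the same label, because both can be completed to closed walks by one fixed walk from $a$ to $a_0$.

Now fix an arc $a$ with head $z\neq r$. Let $a'$ run through the ports of $z$ in clockwise order, starting just after $-a$. Then $\La(a,a')$ takes the values $0,1,\ldots,k-1$, so the labels $\ell(a')$ are distinct.
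\end{proof}

The labeling is unique up to adding a constant. We fix one choice, and define
$$\Theta(\om)=(T_i)_{i\in\ZZ/k\ZZ},\qquad\text{where }T_i=\{a\in A\mid \ell(a)=i\}.$$
Every vertex other than $r$ has exactly one outgoing arc in each $T_i$.

\section{Main results}\label{sec:statements}

\begin{thm}\label{thm:main}
Let $k\geq1$. A plane network has an independent $k$-wood if and only if it is $k$-adapted. In that case an independent $k$-wood can be computed in time polynomial in the number of edges.
\end{thm}

The condition is clearly necessary. By Lemma~\ref{lem:regular}, sufficiency follows from the next two propositions, which are proved in Sections~\ref{sec:woods} and~\ref{sec:existence}. The algorithm is given at the end of Section~\ref{sec:existence}.

\begin{prop}\label{prop:wood}
If $\om$ is a Schnyder weighting of a $k$-regular plane network, then $\Theta(\om)$ is an independent $k$-wood.
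\end{prop}

\begin{prop}\label{prop:existence}
Every $k$-regular $k$-adapted plane network has a Schnyder weighting.
\end{prop}

Allowing all arcs and taking $c=k$ gives the planar case of the edge conjecture of Itai and Rodeh.

\begin{cor}\label{cor:edge}
Let $G$ be a $k$-edge-connected planar multigraph and let $r$ be a vertex. Then $G$ has $k$ edge-independent spanning trees rooted at $r$.
\end{cor}

Allowing one arc per edge and taking $c=1$ gives the planar case of Frank's conjecture.

\begin{cor}\label{cor:frank}
Let $D$ be a planar multidigraph and let $r$ be a vertex. Suppose that every vertex $v\neq r$ has $k$ directed paths to $r$ which pairwise share no edge, and no vertex other than $v$ and $r$. Then $D$ has $k$ vertex-independent spanning trees directed toward $r$.
\end{cor}

A simple planar graph is at most $5$-edge-connected, so for simple graphs the new case of Corollary~\ref{cor:edge} is $k=5$. Large values of $k$ do occur in simple graphs when only some vertices have to be served. Given a set $U$ of \emph{terminals}, call paths \emph{element-disjoint} if they pairwise share no edge and no vertex outside $U$.

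\begin{cor}\label{cor:steiner}
Let $G$ be a planar multigraph, let $U$ be a set of at least two terminals, and let $r\in U$. Suppose that every terminal $v\neq r$ has $k$ element-disjoint paths to $r$. Then $G$ has $k$ subtrees containing $U$ in which, for every terminal $v\neq r$, the $k$ paths from $v$ to $r$ are element-disjoint.
\end{cor}

\begin{proof}
We use the reduction lemma of Chekuri and Korula~\cite{CK}, which extends one of Hind and Oellermann. It states that, for any edge joining two non-terminals, either its deletion or its contraction preserves the maximum number of element-disjoint paths between every two terminals. Apply it until no such edge is left, discarding loops and isolated non-terminals. The resulting graph is planar and connected. Replace each edge incident to a non-terminal by $k$ parallel copies. Allow all arcs, and give capacity $1$ to non-terminals and capacity $k$ to terminals.

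Consider a cut $(X,H)$. If $X$ contains a terminal, then the cut has capacity at least $k$ by hypothesis. Otherwise $X$ contains a non-terminal, which is joined by $k$ edges to a terminal outside $X$. Whether or not that terminal is in $H$, the capacity is again at least $k$. Hence Theorem~\ref{thm:main} applies.

In the resulting trees, identify the parallel copies, and expand each contracted vertex into a spanning tree of the connected set it came from. Two tree paths from a terminal never meet the same such set, so they are element-disjoint in $G$.
\end{proof}

\section{Connections to previously known structures}\label{sec:classical}

In a dual grand Schnyder wood with $d$ colors~\cite{BFL}, vertices have degree at most $d$, and each arc leaving a non-root vertex has at least one color. In our setting, vertices have degree at least $k$, and each arc has at most one color. The weight $\om(a)$ plays the role of the label jump between the two corners on the left of $a$. Conditions (S1) and (S2) then say that the jumps add up to $k$ around each edge and each inner face, as they do in~\cite{BFL}.

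The two settings meet when $k\geq3$, $G$ is $k$-edge-connected with all degrees equal to $k$, and all arcs not leaving $r$ are allowed. Let $m$ be the number of edges. Each of the $m-k$ edges not incident to $r$ has total weight $k-2$. By the Euler relation, the faces not incident to $r$ receive total weight $(k-2)(m-k)$, which is all the weight of these edges. On these edges, a Schnyder weighting is therefore a $k/(k-2)$-orientation of the dual $k$-angulation, in the sense of~\cite{BF}. For $k=3$ it encodes a classical Schnyder wood of the dual triangulation.

\section{Proof of the independence properties}\label{sec:woods}

In this section we prove Proposition~\ref{prop:wood}. Let $\om$ be a Schnyder weighting and let $\Theta(\om)=(T_i)$. The basic fact is that the paths of $T_i$ do not turn.

\begin{lemma}\label{lem:straight}
If $(a,a')$ is a visit with $a,a'\in T_i$, then it is not a U-turn, and
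$$\La(a,a')=\om(a),\qquad \La(-a',-a)=\om(-a).$$
\end{lemma}

\begin{proof}
By~\eqref{eq:labels}, the integers $\La(a,a')$ and $\om(a)$ are congruent modulo $k$. The first lies between $0$ and $k-1$, because the port $a'$ is not in $S(a,a')$. The second lies between $0$ and $k-1-\chi(-a)$, by (S1) and (S3). So they are equal. For a U-turn we would have $\La(a,a')=k-1$ and $\om(a)\leq k-2$, which is impossible. The second identity now follows from~\eqref{eq:two-sides} and (S1).
\end{proof}

\begin{proof}[Proof of (W1)]
A circuit made of arcs of $T_i$ would have turning $0$ by Lemma~\ref{lem:straight}, contradicting Lemma~\ref{lem:turning}. Every vertex other than $r$ has exactly one outgoing arc in $T_i$, and $r$ has none. Hence $T_i$ is a spanning tree directed toward $r$.
\end{proof}

For distinct arcs $a,b$ with the same head, let
$$\sigma(a,b)=\La(a,-b)-\om(a)-\om(-b).$$

\begin{lemma}\label{lem:meeting}
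Let $i\neq j$. Suppose that $P_i(v)$ and $P_j(v)$ both contain a vertex $z\neq v$, which they enter by the arcs $a$ and $b$ respectively. Then one of the following holds:
\begin{itemize}
\item[(i)] $\sigma(a,b)\geq 2$ and $\sigma(b,a)\leq -k$;
\item[(ii)] $\sigma(b,a)\geq 2$ and $\sigma(a,b)\leq -k$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the vertices which precede $z$ on both paths, let $x$ be the last one along $P_i(v)$. Let $P$ and $Q$ be the subpaths of $P_i(v)$ and $P_j(v)$ from $x$ to $z$. They have only their endpoints in common. Their first arcs $a_1$ and $b_1$ are distinct, since they have different labels. So $P$ followed by $-Q$ is a simple cycle $C$.

We compute $\tau(C)$ by Lemma~\ref{lem:straight}. Each inner visit of $P$ cancels the weight of the arc before it, and each inner visit of $-Q$ cancels the weight of the arc after it. The visits to $x$ and $z$ remain, together with the weights of $a$ and $-b$. Thus
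$$\tau(C)=\La(-b_1,a_1)+\sigma(a,b),\qquad\text{and similarly}\qquad\tau(-C)=\La(-a_1,b_1)+\sigma(b,a).$$
Both $\La$ terms lie between $0$ and $k-2$, because their sectors omit the ports $a_1$ and $b_1$. By Lemma~\ref{lem:turning}, we get (i) if $C$ is clockwise, and (ii) otherwise.
\end{proof}

\begin{proof}[Proof of (W2)]
The sets $T_i$ are disjoint, so two paths can share an edge only by using it in opposite directions. Suppose that $P_i(v)$ uses $a$ and that $P_j(v)$ uses $-a$, with $i\neq j$. The head $z$ of $a$ is not $v$, so $P_j(v)$ enters $z$ by some arc $b$. Lemma~\ref{lem:straight}, applied to the visit $(b,-a)$, gives $\La(a,-b)=\om(-b)$. Hence $\sigma(a,b)=-\om(a)$, and so $-k<\sigma(a,b)\leq 0$. This contradicts Lemma~\ref{lem:meeting}.
\end{proof}

So far (S4) has not been used. It gives $\sigma(a,b)\leq c(z)$ for distinct arcs $a,b$ entering $z\neq r$. When $c(z)=1$, Lemma~\ref{lem:meeting} shows at once that no two paths from $v$ meet at $z$. General capacities need a short additional argument.

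\begin{proof}[Proof of (W3)]
Let $B$ be the set of arcs by which the paths $P_i(v)$ enter $z$. Different paths use different arcs, so we must show that $|B|\leq c(z)$. We may assume that $|B|\geq2$. Choose distinct $a,b\in B$ maximizing $s=\sigma(a,b)$. By Lemma~\ref{lem:meeting} and (S4), we have $2\leq s\leq c(z)$.

Order the arcs $d\in B$ by the clockwise position of $-d$ around $z$, with $b$ first. Let $\pi(d)$ be the number of ports of $z$ from $-b$ to $-d$ inclusive, so that $\pi(b)=\chi(-b)$. Put $y(d)=\pi(d)+\om(d)$. For distinct $d,e\in B$, the number $\La(d,-e)$ equals $\pi(e)-\chi(-e)-\pi(d)$ if $d$ comes before $e$, and exceeds this expression by $k$ otherwise. Moreover $\om(-e)=k-1-\chi(-e)-\om(e)$ by (S1). Therefore
\begin{equation}\label{eq:sigma}
\sigma(d,e)=\begin{cases} y(e)-y(d)+1-k&\text{if $d$ comes before $e$,}\\ y(e)-y(d)+1&\text{otherwise.}\end{cases}
\end{equation}
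In particular $s=y(b)-y(a)+1$. The function $y$ is injective on $B$: if $y(d)=y(e)$, then both $\sigma(d,e)$ and $\sigma(e,d)$ are at most $1$, contrary to Lemma~\ref{lem:meeting}.

Let $d\in B\setminus\{a,b\}$. From $\sigma(d,b)\leq s$ we get $y(d)\geq y(a)$. If $\sigma(b,d)\geq 2$, then $y(d)\geq y(b)+k+1$, and~\eqref{eq:sigma} gives
$$\sigma(a,d)\geq y(d)-y(a)+1-k\geq s+1,$$
contrary to the choice of $s$. So Lemma~\ref{lem:meeting} gives $\sigma(d,b)\geq2$, that is, $y(d)<y(b)$. Hence $y$ maps $B$ injectively into $\{y(a),\ldots,y(b)\}$, and $|B|\leq s\leq c(z)$.
\end{proof}

\section{Proof of the existence of Schnyder weightings}\label{sec:existence}

In this section we prove Proposition~\ref{prop:existence}. Let $N$ be $k$-regular and $k$-adapted.

\subsection{Reduction to marked walks}
We first construct a balanced function $\om_0$. Take a spanning tree of the dual map, rooted at the outer face. On the edges of $G$ whose duals are not in this tree, choose any integer weights satisfying (S1). Then treat the inner faces in turn, children before parents. When a face is treated, the edge separating it from its parent is the only one on its boundary which has no weights yet. Choose these weights so that (S2) holds for the face and (S1) holds for the edge.

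For a function $\rho:V\to\ZZ$ and an arc $a$ from $x$ to $x'$, put
$$\om(a)=\om_0(a)+\rho(x)-\rho(x').$$
This function is again balanced. It satisfies (S3) and (S4) if and only if
\begin{align}
\rho(x')-\rho(x)&\leq\om_0(a),\label{eq:diff1}\\
\rho(x')-\rho(x)&\leq\om_0(a)+\om_0(a')+c(z)-\La(a,a'),\label{eq:diff2}
\end{align}
where~\eqref{eq:diff1} ranges over the arcs $a$ from $x$ to $x'$, and~\eqref{eq:diff2} over the visits $(a,a')$ going from $x$ to $x'$ through a vertex $z\neq r$.

Regard each inequality as a link from $x$ to $x'$, whose length is the right-hand side. Such a system of difference constraints has an integer solution if and only if no closed sequence of links has negative length. We now describe these sequences.

A \emph{marked walk} is a closed walk of $G$ in which some visits to non-root vertices are marked. It is \emph{admissible} if no two consecutive visits are marked. Its \emph{cost} is
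$$\cost(\Gamma)=\sum_{\text{arcs }a}\om_0(a)+\sum_{\text{marked visits }(a,a')\text{ to }z}\big(c(z)-\La(a,a')\big).$$
A closed sequence of links traces an admissible walk, with one mark for each link of type~\eqref{eq:diff2}, and its length is the cost of this walk. So it suffices to prove the following statement.

\begin{prop}\label{prop:cost}
Every admissible walk has non-negative cost.
\end{prop}

\subsection{The case of circuits}
Let $\capa(\Gamma)$ be the sum of $\La(a,a')$ over the unmarked visits of $\Gamma$, plus the sum of $c(z)$ over its marked visits. With $\tau$ computed from $\om_0$, we have
\begin{equation}\label{eq:cost}
\cost(\Gamma)=\capa(\Gamma)-\tau(\Gamma).
\end{equation}
In the next lemma, consecutive visits may both be marked.

\begin{lemma}\label{lem:circuit}
Let $C$ be a marked circuit. If $C$ is counterclockwise, then $\cost(C)\geq k$. If $C$ is clockwise and has an unmarked visit, then $\cost(C)\geq0$.
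\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:cost} and Lemma~\ref{lem:turning}. For the second, we must show that $\capa(C)\geq k$. If $C$ visits $r$, then this visit is unmarked and its sector contains the $k$ stubs, so we are done.

Otherwise, let $H$ be the set of vertices of $C$ whose visit is marked. Let $X$ consist of the other vertices of $C$ and the vertices inside $C$. Then $X$ is non-empty, and $r\notin X\cup H$ because $r$ is on the outer face. So $(X,H)$ is a cut. Every arc from $X$ to $V\setminus(X\cup H)$ lies in the sector of an unmarked visit of $C$. Hence $\capa(C)$ is at least the capacity of this cut, which is at least $k$.
\end{proof}

When $c=k$, Condition (S4) follows from (S3), and only unmarked walks matter. These decompose into circuits, so Lemma~\ref{lem:circuit} already completes the proof of Corollary~\ref{cor:edge}.

\subsection{The general case}
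In the presence of marks, we must choose carefully which circuit to remove from a walk.

\begin{lemma}\label{lem:teardrop}
Let $\Gamma$ be a closed walk which is not a circuit. Then some proper subwalk $C$ of consecutive arcs of $\Gamma$ is a circuit such that neither the arc just before $C$ nor the arc just after $C$ is inside $C$.
\end{lemma}

\begin{proof}
Write $\Gamma=(a_s)_{s\in\ZZ/m\ZZ}$. Given $s$, start at the head of $a_s$ and follow $a_{s+1},a_{s+2},\ldots$ until a vertex is reached for the second time. Let $C_s$ be the circuit which has just been closed. It has fewer than $m$ arcs, because $\Gamma$ is not a circuit. Call $s$ \emph{good} if $a_s$ is not inside $C_s$. Good indices exist: take $a_s$ on the unbounded face of the plane graph formed by the edges of $\Gamma$.

If $s$ is good, then the arc just before $C_s$ is not inside $C_s$. This is clear if that arc is $a_s$. Otherwise it is the last arc of a path which starts at the head of $a_s$ and meets $C_s$ only at its final vertex. This path starts outside $C_s$, so all its arcs are outside.

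Choose a good index $s$ such that $C=C_s$ has as few faces inside as possible, and write $C=(a_p,\ldots,a_q)$. Suppose that $a_{q+1}$ is inside $C$. The walk which defines $C_p$ starts at the head of $a_p$, passes once through every vertex of $C$, and then goes inside $C$. It stops at the latest when it comes back to $C$. So $C_p$ lies in the closed disc bounded by $C$, and its last arc is inside $C$. It follows that $C_p$ has fewer faces inside than $C$. Moreover $a_p$ lies on $C$, so it is not inside $C_p$, and $p$ is good. This contradicts the choice of $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
Suppose that $\Gamma$ is an admissible walk of negative cost, with as few arcs as possible. It has an unmarked visit, so by Lemma~\ref{lem:circuit} it is not a circuit. In particular it has more than two arcs.

No vertex has two unmarked visits in $\Gamma$. Indeed, splitting $\Gamma$ at these visits, and leaving the two new visits unmarked, would give two shorter admissible walks whose costs add up to $\cost(\Gamma)$. It follows that no U-turn of $\Gamma$ is marked, since the visits just before and just after it would be unmarked visits to the same vertex.

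Let $C$ be given by Lemma~\ref{lem:teardrop}, and let $z$ be the vertex at which $C$ starts and ends. Let $(a,a')$ and $(b,b')$ be the visits of $\Gamma$ at the start and at the end of $C$. Thus $a'$ is the first arc of $C$ and $b$ is the last. At least one of these two visits is marked, so $z\neq r$. Splitting $\Gamma$ here produces the circuit $C$, with the new visit $(b,a')$, and a closed walk $\Gamma'$, with the new visit $(a,b')$. All other visits keep their status. We write $C_\bullet$ or $C_\circ$ according as the new visit of $C$ is marked or not, and likewise for $\Gamma'$.

We claim that
\begin{equation}\label{eq:contained}
\begin{gathered}
\text{if $C$ is clockwise, then each marked visit among $(a,a')$ and $(b,b')$}\\
\text{has its sector contained in $S(b,a')$.}
\end{gathered}
\end{equation}
If $C$ is degenerate, then $S(b,a')$ omits only the arc $a'=-b$, which both sectors omit as well. If $C$ is a cycle, then $S(b,a')$ is the clockwise interval from $-b$ to $a'$ formed by the arcs leaving $z$ outside $C$. By the choice of $C$, the arcs $-a$ and $b'$ belong to this interval or are equal to one of its two ends. Since marked visits are not U-turns, we have $-a\neq a'$ if the first visit is marked, and $b'\neq-b$ if the second is. This proves~\eqref{eq:contained}.

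\smallskip
\noindent\textbf{Case 1: exactly one of the two visits is marked.}
Let $\lambda\leq k$ be the number of ports in its sector. Then
$$\cost(\Gamma)=\cost(\Gamma'_\circ)+\cost(C_\circ)+c(z)-\lambda.$$
The walk $\Gamma'_\circ$ is admissible and shorter than $\Gamma$, so its cost is non-negative. If $C$ is counterclockwise, then $\cost(C_\circ)\geq k\geq\lambda$, and so $\cost(\Gamma)\geq0$. If $C$ is clockwise, then $\lambda\leq\La(b,a')$ by~\eqref{eq:contained}, and so $\cost(\Gamma)\geq\cost(C_\bullet)$. The circuit $C_\bullet$ need not be admissible. However, it has an unmarked visit, namely the one which is next to the marked visit $(a,a')$ or $(b,b')$ in $\Gamma$. So $\cost(C_\bullet)\geq0$ by Lemma~\ref{lem:circuit}.

\smallskip
\noindent\textbf{Case 2: both visits are marked.}
All visits next to them in $\Gamma$ are unmarked, so $C_\bullet$ and $\Gamma'_\bullet$ are admissible. Both are shorter than $\Gamma$, so both have non-negative cost. With $\kappa\leq1$ as in Lemma~\ref{lem:exchange},
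$$\cost(\Gamma)=\cost(\Gamma'_\bullet)+\cost(C_\bullet)-\kappa k.$$
If $C$ is counterclockwise, then $\cost(C_\bullet)\geq k\geq\kappa k$. If $C$ is clockwise, then by~\eqref{eq:contained} the arc $a'$ lies in neither $S(a,a')$ nor $S(b,b')$. Evaluating the function of Lemma~\ref{lem:exchange} at $a'$ then gives $\kappa\leq0$.

\smallskip
In every case $\cost(\Gamma)\geq0$, a contradiction.
\end{proof}

This proves Proposition~\ref{prop:existence}, and with it the existence statement of Theorem~\ref{thm:main}.

For the algorithm, note that $k$ is at most the number of edges. Lemma~\ref{lem:regular} takes $|V|-1$ maximum flow computations. The function $\om_0$ is found by traversing a dual spanning tree. The system \eqref{eq:diff1}--\eqref{eq:diff2} has at most quadratically many inequalities, and is solved by the Bellman--Ford algorithm. Finally, the trees are read off by propagating labels with~\eqref{eq:labels}. Each step takes polynomial time, which completes the proof of Theorem~\ref{thm:main}.

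\section{Concluding remarks}\label{sec:conclusion}

Planarity cannot be removed from Theorem~\ref{thm:main}, because of Huck's counterexamples to Frank's conjecture~\cite{HuckDisproof}. These examples are directed and concern vertex capacities, so they say nothing about the edge conjecture for non-planar undirected graphs with $k\geq5$. Our method does not reach that case. On a surface of positive genus, the Euler relation does not determine the turning of a non-separating cycle, and the arguments of Section~\ref{sec:woods} fail when this turning is zero.

Two questions remain in the plane. For fixed $d$, grand Schnyder woods can be computed in linear time~\cite{BFL}, and it would be interesting to have such an algorithm for independent $k$-woods. Also, let $\lambda(v)$ be the maximum number of edge-disjoint paths from $v$ to $r$ in a connected planar graph. We do not know whether there are always $k$ spanning trees such that, for every $v\neq r$, some $\min(k,\lambda(v))$ of the tree paths from $v$ are pairwise edge-disjoint.

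\end{document}
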